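\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[]{Sharp Beurling Estimates and Growth Bounds for Gradient Flow Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Steinerberger's Gradient Flow Aggregation (GFA), a cluster $\{x_1,\dots,x_n\}\subset\R^2$ captures a new particle that comes in from infinity along the gradient of $\sum_j |x-x_j|^{-\alpha}$. For every $0\le\alpha<\infty$ we determine, up to constants, the largest possible probability of attaching to a given particle. It follows that almost surely, for all large $n$,
$$\diam\{x_1,\dots,x_n\}\le C_\alpha\begin{cases}\sqrt n &\text{if } 0\le\alpha<1,\\ \sqrt{n\log n} &\text{if } \alpha=1,\\ n^{\frac{\alpha}{\alpha+1}} &\text{if } 1<\alpha<\infty.\end{cases}$$
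The first bound is optimal, and growth is sub-ballistic for every finite $\alpha$. The previous bound, $n^{(3\alpha+1)/(2\alpha+2)}$, was nontrivial only for $\alpha<1$ and relied on a non-degeneracy assumption, which we remove. The proof uses the $p$-Laplacian with $p=(\alpha+2)/(\alpha+1)$ and extends to $\R^d$ for all $\alpha\ge d-2$.
\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Aggregation models}
A basic question about a random cluster that grows one particle at a time is how large its diameter is after $n$ steps. In the plane the answer lies between $\sqrt n$ and $n$. For Diffusion Limited Aggregation (DLA) \cite{witten}, Kesten \cite{kesten} proved the upper bound $n^{2/3}$. He first bounded the probability of attaching at any one place (a Beurling estimate) and then counted paths. This scheme has been adapted to DLA on other graphs by Benjamini and Yadin \cite{ben} and to ballistic aggregation by Bosch and Winter \cite{bosch}.

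We study Gradient Flow Aggregation, a family of models introduced by Steinerberger \cite{stein} in which the incoming particle follows a force field. We find the sharp Beurling estimate for every finite value of the parameter $\alpha$, and the exact order of growth for $0\le\alpha<1$.

\subsection{Gradient Flow Aggregation}
A \emph{configuration} is a set $X=\{x_1,\dots,x_n\}$ with $|x_i-x_j|\ge1$ for $i\neq j$. It is \emph{connected} if joining the pairs at distance exactly $1$ gives a connected graph. Its energy is $E(x)=\sum_j|x-x_j|^{-\alpha}$ for $\alpha>0$ and $E(x)=-\sum_j\log|x-x_j|$ for $\alpha=0$. In both cases $\nabla E$ is a positive constant times
$$V(x)=\sum_{j=1}^n\frac{x_j-x}{|x_j-x|^{\alpha+2}}.$$
Launch a particle from a uniform point of $\{|x|=R\}$, move it by $\dot x=V(x)$, and attach it at the first point where its distance to $X$ equals $1$. GFA starts from a single particle and draws $x_{n+1}$ from the limiting law of this attachment point as $R\to\infty$.

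A trajectory might approach the critical set of $E$ and never attach. For this reason the planar results of \cite{stein} assume that $E$ has finitely many critical points, which is called property (P) there. It is classical for $\alpha=0$, and for $\alpha=1$ it follows from a recent theorem of Enciso and Peralta-Salas \cite{enciso}. Our first result shows that no information about critical points is needed.

\begin{theorem}\label{thm:1}
Let $0\le\alpha<\infty$ and let $X\subset\R^2$ be any configuration of $n$ points. As $R\to\infty$, the law of the attachment point converges in total variation to a probability measure $\omega$. If $\sigma$ is arclength on the unit circles around the points of $X$, then
\begin{equation}\label{eq:density}
d\omega(x)\le\frac1{2\pi}\left(\frac{|V(x)|}{n}\right)^{\frac1{\alpha+1}}d\sigma(x).
\end{equation}
\end{theorem}

Equality holds for $n=1$. Two distinct circles meet in a set of length zero, so the new particle almost surely touches exactly one $x_i$. We write $p_i$ for the probability that it touches $x_i$.

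\subsection{The Beurling estimate}
For $0\le\alpha\le1$ and under property (P), Steinerberger \cite[Theorem 2]{stein} proved that $\max_ip_i\le C_\alpha n^{(\alpha-1)/(2\alpha+2)}$. We know of no later improvement. He asked for the sharp estimate in the whole range $0\le\alpha<\infty$, and whether points on a line are extremal \cite[Problem 2]{stein}. We answer both questions up to constants. For $n\ge2$ let
$$b_n=\begin{cases}n^{-1/2}&\text{if }0\le\alpha<1,\\ n^{-1/2}(\log n)^{1/2}&\text{if }\alpha=1,\\ n^{-1/(\alpha+1)}&\text{if }1<\alpha<\infty.\end{cases}$$
Constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $\alpha$ and the dimension.

\begin{theorem}[Sharp Beurling estimate]\label{thm:2}
Let $0\le\alpha<\infty$ and $n\ge2$.
\begin{enumerate}
\item[(a)] Every configuration of $n$ points in $\R^2$ satisfies $\max_ip_i\lesssim b_n$.
\item[(b)] Some connected configuration of $n$ points satisfies $\max_ip_i\gtrsim b_n$. It can be chosen to have diameter $\asymp nb_n$.
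\item[(c)] For $n$ points on a line with unit spacing, $\max_ip_i\asymp n^{-1/(\alpha+1)}$ if $\alpha>0$ and $\max_ip_i\asymp(\log n)/n$ if $\alpha=0$. Thus the line is extremal up to constants exactly when $\alpha>1$.
\end{enumerate}
\end{theorem}

The idea of comparing the flux through the two ends of a tube of trajectories comes from \cite{stein}, where it is applied to $\nabla E$ using $\Delta E\ge0$. For $\alpha>0$ the total flux of $\nabla E$ vanishes at infinity, so that comparison is lossy. We use the field $|\nabla E|^{p-2}\nabla E$ with $p=(\alpha+2)/(\alpha+1)$, which has the same trajectories and a finite, nonzero flux at infinity.

This field still has nonnegative divergence, because $E$ is a sum of fundamental solutions of the $p$-Laplace equation. Crandall and Zhang \cite{crandall} discovered that the $p$-Laplacian of such a sum has a sign when $p>2$; see also Lindqvist and Manfredi \cite{lind}. Brustad \cite{brustad} found an explicit formula that also covers our range $1<p\le2$. We use his formula to compute the density of $\omega$ exactly, which gives the lower bounds as well as the upper bounds.

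\subsection{The growth estimate}
The main result of \cite{stein} is that, for $0\le\alpha\le1$ and under property (P), the diameter is at most $C_\alpha n^{(3\alpha+1)/(2\alpha+2)}$ with high probability. This exponent increases from $1/2$ to $1$ as $\alpha$ goes from $0$ to $1$. The true exponent is $1/2$ on the entire interval.

\begin{theorem}[Growth bound]\label{thm:3}
Let $0\le\alpha<\infty$ and let $X_n=\{x_1,\dots,x_n\}$ be the GFA cluster in $\R^2$. There is a constant $C_\alpha$ such that
\begin{equation}\label{eq:tail}
\mathbb P(\diam X_n\ge t)\le e^{-t/2}\qquad\text{for all }n\ge2\text{ and }t\ge C_\alpha nb_n.
\end{equation}
Almost surely, for all sufficiently large $n$,
$$\frac{\sqrt n}{3}\le\diam X_n\le C_\alpha\begin{cases}\sqrt n&\text{if }0\le\alpha<1,\\ \sqrt{n\log n}&\text{if }\alpha=1,\\ n^{\frac{\alpha}{\alpha+1}}&\text{if }1<\alpha<\infty.\end{cases}$$
\end{theorem}

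This determines the growth exponent for $0\le\alpha\le1$, which answers \cite[Problem 3]{stein} in that range. It also settles \cite[Problem 5]{stein}: GFA is not ballistic for any finite $\alpha$.

We do not prove that the upper bound is attained when $\alpha\ge1$. The extremal sets in Theorem \ref{thm:2}(b) have diameter of the same order as that bound, so feeding it back into the Beurling estimate gains nothing.

\subsection{Higher dimensions}
The definitions make sense in $\R^d$. Put
\begin{equation}\label{eq:bn}
q=\frac{d-1}{\alpha+1},\qquad b_n=\begin{cases}n^{-\frac{d-1}{d}}&\text{if }\alpha<d-1,\\[2pt] \left(\frac{\log n}{n}\right)^{\frac{d-1}{d}}&\text{if }\alpha=d-1,\\[2pt] n^{-q}&\text{if }\alpha>d-1.\end{cases}
\end{equation}
For $d=2$ this is the sequence defined above.

\begin{theorem}\label{thm:4}
Let $d\ge3$ and $d-2\le\alpha<\infty$. Theorem \ref{thm:1} holds in $\R^d$, with $\sigma$ denoting surface measure and \eqref{eq:density} replaced by
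\begin{equation}\label{eq:densityd}
d\omega\le\frac1{|\mathbb S^{d-1}|}\left(\frac{|V|}{n}\right)^{q}d\sigma.
\end{equation}
Parts (a) and (b) of Theorem \ref{thm:2} and the estimate \eqref{eq:tail} hold with $b_n$ as in \eqref{eq:bn} and constants depending on $\alpha$ and $d$. In particular, growth is sub-ballistic, and if $d-2\le\alpha<d-1$ then almost surely $\diam X_n\asymp n^{1/d}$ for all large $n$.
\end{theorem}

In the harmonic case $\alpha=d-2$ the Beurling estimate is \cite[Theorem 4]{stein}, and Kesten's method already gives diameter $\lesssim n^{1/d}$ from it. It was suggested there that the behavior changes at $\alpha=d-2$. Theorem \ref{thm:4} shows that the order of growth does not change before $\alpha=d-1$. Below $d-2$, the statements about arbitrary configurations are false.

\begin{proposition}
Let $d\ge3$ and $0\le\alpha<d-2$. There are $c>0$ and arbitrarily large configurations $X\subset\R^d\setminus\{|x|\le1\}$ such that, for all large $R$, a particle launched from radius $R$ fails to attach to $X$ with probability at least $c$. For the configuration $X\cup\{0\}$, it attaches to $0$ with probability at least $c$.
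\end{proposition}

\subsection{Problems}
The following questions are left open.
\begin{enumerate}
\item Is the logarithm in Theorem \ref{thm:3} needed at $\alpha=1$? It is needed in Theorem \ref{thm:2}.
\item What is the planar growth exponent for $1<\alpha<\infty$? We do not know whether $\diam X_n/\sqrt n\to\infty$. See \cite{dembo} for the same question about DLA.
\item We do not claim that the sets in the Proposition arise as GFA clusters. Is GFA almost surely well defined when $\alpha<d-2$?
\end{enumerate}

\section{Proof of Theorem 1}
All arguments are carried out in $\R^d$, $d\ge2$, with $q$ and $b_n$ as in \eqref{eq:bn}. The identities of \S\ref{sec:plap} and \S\ref{sec:flux} hold for every $\alpha\ge0$. From \S\ref{sec:limit} through \S\ref{sec:thm4} we assume $\alpha\ge d-2$, or equivalently $q\le1$. In the plane this is no restriction.

\subsection{The $p$-Laplacian of the energy}\label{sec:plap}
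For $x\notin X$ let $r_j=|x-x_j|$ and $w_j=r_j^{-\alpha-2}$. Where $V\ne0$, let $u=V/|V|$, let $\theta_j$ be the angle between $u$ and $x_j-x$, and set
$$W=|V|^{q-1}V,\qquad Q=(1-q)(\alpha+2)\sum_{j=1}^nw_j\sin^2\theta_j.$$
The second identity below says that $\dv W=|V|^{q-1}Q$. This is Brustad's formula \cite{brustad} with $p=1+q$, and we include its short proof.

\begin{lemma}\label{lem:div}
We have $\dv V=(\alpha+2-d)\sum_jw_j$ and, wherever $V\neq0$,
$$\dv V+(q-1)\langle(\nabla V)u,u\rangle=Q.$$
\end{lemma}

\begin{proof}
With $e_j=(x_j-x)/r_j$, the derivative of $V$ is $\nabla V=\sum_jw_j\big((\alpha+2)e_je_j^T-\mathrm{Id}\big)$. Taking the trace gives the first claim. Moreover,
$$\langle(\nabla V)u,u\rangle=\sum_jw_j\big(\alpha+1-(\alpha+2)\sin^2\theta_j\big).$$
The second claim follows because $(q-1)(\alpha+1)=d-2-\alpha$.
\end{proof}

\subsection{Flux along trajectories}\label{sec:flux}
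Let $\Phi_t$ be the flow of $V$ on $\R^d\setminus X$; for now we do not stop it at distance $1$ from $X$. Write $S_R=\{|x|=R\}$ and fix $R_0>1+\max_j|x_j|$. On $\{|x|\ge R_0\}$ the field $V$ is bounded and $\langle V(x),x\rangle<0$. Hence a trajectory that visits this region comes from infinity and crosses each $S_R$ with $R\ge R_0$ exactly once, transversally.

Let $U$ be the union of these trajectories. The map $\Psi(\xi,t)=\Phi_t(\xi)$, defined for $\xi\in S_{R_0}$ and $t$ in the maximal interval of existence, is a bijection onto $U$. We write $\nu$ for a unit normal to the hypersurface under consideration. By Liouville's formula, the Jacobian of $\Psi$ is
\begin{equation}\label{eq:J}
J(\xi,t)=|\langle V,\nu\rangle(\xi)|\,\exp\left(\int_0^t(\dv V)(\Phi_\tau\xi)\,d\tau\right)>0.
\end{equation}
So $U$ is open, $\Psi$ is a diffeomorphism, and $V\neq0$ on $U$. For $x=\Psi(\xi,t)$ define
$$\pi(x)=\xi,\qquad I(x)=\int_0^tQ(\Phi_\tau\xi)\,d\tau.$$

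\begin{lemma}\label{lem:flux}
For every smooth hypersurface $\Sigma$ and every Borel function $f\ge0$ on $\Sigma\cap U$,
$$\int_{S_{R_0}}\Big(\sum_{x\in\Sigma\cap\pi^{-1}(\xi)}f(x)\Big)\,|\langle W,\nu\rangle(\xi)|\,d\sigma(\xi)=\int_{\Sigma\cap U}f\,e^{-I}\,|\langle W,\nu\rangle|\,d\sigma.$$
\end{lemma}

\begin{proof}
Let $x=\Psi(\xi,t)\in\Sigma$, and let $J_\Sigma(x)\ge0$ be the Jacobian of $\pi|_\Sigma$ at $x$. An orthonormal basis of $T_x\Sigma$ together with $V(x)$ spans a parallelepiped of volume $|\langle V,\nu\rangle(x)|$. The derivative of $\Psi^{-1}$ sends $V(x)$ to $\partial_t$, so it maps this parallelepiped to one of volume $J_\Sigma(x)$. Thus
$$|\langle V,\nu\rangle(x)|=J(\xi,t)\,J_\Sigma(x),$$
also at points where $V$ is tangent to $\Sigma$.

Along a trajectory, $\frac d{dt}\log|V|=\langle(\nabla V)u,u\rangle$. By \eqref{eq:J} and Lemma \ref{lem:div} we get $\frac d{dt}\log(|V|^{q-1}J)=Q$. Integrating from $0$ to $t$ gives
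$$|\langle W,\nu\rangle(x)|=e^{I(x)}\,|\langle W,\nu\rangle(\xi)|\,J_\Sigma(x).$$
The lemma is now the area formula for $\pi|_{\Sigma\cap U}$.
\end{proof}

For $R\ge R_0$ define a measure on $S_R$ by
$$d\mu_R=\frac{|\langle W,\nu\rangle|}{|\mathbb S^{d-1}|\,n^q}\,d\sigma,$$
and let $t_R(\xi)\le0$ be the time at which the trajectory of $\xi\in S_{R_0}$ lies on $S_R$. Lemma \ref{lem:flux} with $\Sigma=S_R$ shows that the image of $\mu_R$ under $\pi$ is
\begin{equation}\label{eq:push}
d(\pi_*\mu_R)(\xi)=\exp\left(-\int_{t_R(\xi)}^0Q(\Phi_\tau\xi)\,d\tau\right)d\mu_{R_0}(\xi).
\end{equation}

\subsection{Proof of Theorem 1}\label{sec:limit}
Now let $\alpha\ge d-2$, so that $Q\ge0$ and $\dv V\ge0$. For $x\in U$ define
$$\D(x)=\int_{-\infty}^0Q(\Phi_\tau x)\,d\tau\in[0,\infty].$$
Then $\D=\D\circ\pi+I$. Let $K$ be the union of the closed unit balls around the points of $X$, and let $\Sigma_i=\{|x-x_i|=1\}$. Call a point \emph{exposed} if it is the first point of $K$ on a trajectory coming from infinity. Since $\D\ge0$ and $|W|=|V|^q$, the next lemma implies both Theorem \ref{thm:1} and \eqref{eq:densityd}.

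\begin{lemma}\label{lem:omega}
The law of the attachment point converges in total variation to a probability measure $\omega$. For every Borel set $A\subset\Sigma_i$,
$$\omega(A)\le\frac{1}{|\mathbb S^{d-1}|\,n^q}\int_{A\cap U}e^{-\D}\,|\langle W,\nu\rangle|\,d\sigma,$$
with equality if all points of $A$ are exposed.
\end{lemma}

\begin{proof}
We first show that almost every trajectory attaches. Let $Z\subset S_{R_0}$ be the Borel set of points whose forward trajectory misses $K$. These trajectories remain in $\{|x|\le R_0\}\setminus K$, so they exist for all $t\geq 0$. Since $\Psi$ is injective,
$$\int_Z\int_0^\infty J(\xi,t)\,dt\,d\sigma(\xi)\le\operatorname{vol}\{|x|\le R_0\}<\infty.$$
But $J(\xi,t)\ge J(\xi,0)>0$ for $t\ge0$ by \eqref{eq:J}, so the inner integral is infinite. Hence $\sigma(Z)=0$.

Next, for fixed $X$ we have $V(x)=-n|x|^{-\alpha-2}x+O(|x|^{-\alpha-2})$ as $x\to\infty$. Because $(\alpha+1)q=d-1$, this gives
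$$|\langle W,\nu\rangle|=n^qR^{1-d}\,(1+O(1/R))\qquad\text{on }S_R.$$
So the total variation distance between $\mu_R$ and the uniform probability measure on $S_R$ tends to $0$. By \eqref{eq:push} and dominated convergence, the law of the point where the particle crosses $S_{R_0}$ converges in total variation to $\mu=e^{-\D}\mu_{R_0}$. In particular $\mu$ is a probability measure, and $\mu(Z)=0$. The attachment point is a Borel function of the crossing point $\xi\notin Z$, so its law converges in total variation to the image $\omega$ of $\mu$.

Finally,
$$\omega(A)\le\int_{S_{R_0}}\#\big(A\cap\pi^{-1}(\xi)\big)\,d\mu(\xi).$$
Equality holds when all points of $A$ are exposed, since the only exposed point on a trajectory is its attachment point. Lemma \ref{lem:flux} with $\Sigma=\Sigma_i$ and $f=\mathbf 1_A\,e^{-\D\circ\pi}$ turns the right-hand side into the stated integral.
\end{proof}

\section{Proof of Theorem 2}
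The upper bound follows from \eqref{eq:densityd} by packing (\S\ref{sec:upper}). For the lower bounds we estimate $\D$ in front of a symmetric tip (\S\ref{sec:reverse}) and then choose the shape of the tip (\S\ref{sec:examples}).

\subsection{The upper bound}\label{sec:upper}
Suppose that $k$ points of a configuration lie within distance $r\ge1$ of a point $x$. The open balls of radius $1/2$ around them are disjoint, so
\begin{equation}\label{eq:pack}
k\le(2r+1)^d\le(3r)^d.
\end{equation}
The measure $\omega$ is carried by points $x$ with $r_j\ge1$ for all $j$. For such $x$, the $k$-th smallest of the $r_j$ is at least $k^{1/d}/3$, and hence $|V(x)|\le3^{\alpha+1}\sum_{k\le n}k^{-(\alpha+1)/d}$. Integrating \eqref{eq:densityd} over this part of $\Sigma_i$ gives
$$p_i\le3^{d-1}\left(\frac1n\sum_{k=1}^nk^{-\frac{\alpha+1}{d}}\right)^{\frac{d-1}{\alpha+1}}.$$
The sum is of order $n^{1-(\alpha+1)/d}$, $\log n$ or $1$ according as $\alpha$ is less than, equal to or greater than $d-1$. Thus $p_i\lesssim b_n$, which is part (a).

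\subsection{A reverse estimate}\label{sec:reverse}
We write points of $\R^d$ as $x=(s,y)\in\R\times\R^{d-1}$.

\begin{lemma}\label{lem:reverse}
Let $X$ be a configuration of $n$ points $x_j=(-s_j,y_j)$ with $x_1=0$ and $|y_j|\le s_j$ for all $j$. Suppose that $X$ is invariant under $(s,y)\mapsto(s,-y)$. For $s>0$ put
$$F(s)=\sum_j\frac1{(s+s_j)^{\alpha+1}},\qquad G(s)=\frac1{F(s)}\sum_j\frac{|y_j|^2}{(s+s_j)^{\alpha+4}}.$$
Then, with $C$ depending only on $\alpha$ and $d$,
$$p_1\gtrsim\left(\frac{F(1)}{n}\right)^q\exp\left(-C\int_1^\infty G(s)\,ds\right).$$
\end{lemma}

\begin{proof}
\emph{Step 1: the field in a cone.} Let $x=(s,y)$ with $s>0$ and $|y|\le s$, and put $\rho_j=s+s_j$. Then $|y-y_j|\le\rho_j$, so $\rho_j\le r_j\le\sqrt2\rho_j$. Define
$$M=\sum_jw_j,\qquad H=\sum_jw_j\rho_j,\qquad Y=\sum_jw_jy_j,\qquad\lambda=\frac1H\sum_jw_js_j.$$
We have
\begin{equation}\label{eq:cone}
-V=(H,\,My-Y),\qquad|My-Y|\le H\asymp F(s),\qquad\frac{sM}{H}=1-\lambda\in[0,1].
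\end{equation}
Let $x_{j'}$ be the mirror image of $x_j$. Then $Y=\frac12\sum_j(w_j-w_{j'})y_j$ and $r_{j'}^2-r_j^2=4\langle y,y_j\rangle$. So $w_j-w_{j'}$ has the sign of $\langle y,y_j\rangle$, and the mean value theorem gives $|w_j-w_{j'}|\lesssim|y||y_j|\rho_j^{-\alpha-4}$. Therefore
\begin{equation}\label{eq:Y}
\langle Y,y\rangle\ge0,\qquad\frac{|Y|}{H}\lesssim sG(s)\le1,
\end{equation}
where the last inequality uses $s|y_j|^2\le\rho_j^3$.

\smallskip
\emph{Step 2: an exposed cap.} Let $A=\{(s,y)\in\Sigma_1:|y|\le s/2\}$. Follow the trajectory of a point $(s_0,y_0)\in A$ backwards in time, noting that $2/\sqrt5\le s_0\le1$. While $|y|\le s$, the coordinate $s$ increases at speed $H$, and we use it as the parameter. By \eqref{eq:cone}, the slope $z=y/s$ satisfies
$$s\,\frac{dz}{ds}=-\lambda z-\frac YH.$$
By \eqref{eq:Y}, $\frac d{ds}|z|^2\le-2\lambda|z|^2/s$. Thus the trajectory stays in $\{|z|\le1/2\}$, continues for all $s\ge s_0$, and satisfies
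\begin{equation}\label{eq:z}
\int_{s_0}^\infty\lambda|z|^2\,\frac{ds}{s}\le\frac18.
\end{equation}
Along it, $\langle-V,x\rangle\ge Hs-H|y|\ge Hs/2$, so $|x|$ strictly increases. Also
$$|x-x_j|^2=|x|^2+2\big(ss_j-\langle y,y_j\rangle\big)+|x_j|^2\ge|x|^2.$$
So the backward trajectory goes to infinity without returning to $K$, and every point of $A$ is exposed. On $A$ we have $|\langle V,\nu\rangle|\asymp|V|\asymp F(1)$, and hence $|\langle W,\nu\rangle|\asymp F(1)^q$.

\smallskip
\emph{Step 3: the bound on $\D$.} Write $x-x_j=\rho_j(1,m_j)$ and $-V=H(1,m)$, where
$$m_j=z-\frac{s_j}{\rho_j}z-\frac{y_j}{\rho_j},\qquad m=z-\lambda z-\frac YH.$$
The vector $(1,m_j)$ has length at least $1$ and lies within $|m_j-m|$ of the line spanned by $V$. Hence
$$\sin^2\theta_j\le|m_j-m|^2\le4\left(\frac{s_j^2}{\rho_j^2}|z|^2+\frac{|y_j|^2}{\rho_j^2}+\lambda^2|z|^2+\frac{|Y|^2}{H^2}\right).$$
Multiply by $w_j/H$ and sum over $j$. Since $s_j^2/\rho_j^2\le s_j/s$ and $M/H\le1/s$, the first and third terms in the bracket each contribute at most $\lambda|z|^2/s$. The second contributes $\lesssim G(s)$. By \eqref{eq:Y}, the fourth contributes $\lesssim(sG(s))^2/s\le G(s)$. Using \eqref{eq:z}, and $G(s)\le1/s$ on $[s_0,1]$, we obtain
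$$\D(s_0,y_0)=\int_{s_0}^\infty\frac QH\,ds\lesssim\int_{s_0}^\infty\left(\frac{\lambda|z|^2}{s}+G(s)\right)ds\lesssim1+\int_1^\infty G(s)\,ds.$$
The equality case of Lemma \ref{lem:omega}, applied to $A$, completes the proof.
\end{proof}

For $n$ points on a line with unit spacing, $G=0$ and $F(1)=\sum_{k\le n}k^{-\alpha-1}$. So an endpoint is hit with probability $\gtrsim(F(1)/n)^q$. Conversely, a ball of radius $r\ge1$ contains at most $3r$ of these points, and the argument of \S\ref{sec:upper} gives $\max_ip_i\lesssim(F(1)/n)^q$. This proves part (c).

\subsection{Extremal configurations}\label{sec:examples}
It remains to prove part (b). We may assume that $n$ is large, since the line covers any bounded range of $n$. For an integer $L\ge2$ and $1\le t\le L$, put $\ell(t)=\log(eL/t)$, $\Lambda=\ell(1)$, and
$$a(t)=\begin{cases}t&\text{if }\alpha<d-1,\\ t\,\ell(t)/\Lambda&\text{if }\alpha=d-1,\\ t^{\beta},\text{ where }\beta=\frac1{\alpha+2-d}<1,&\text{if }\alpha>d-1.\end{cases}$$
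In each case $a(1)=1$, the function $a(t)$ is nondecreasing, and $a(t)/t$ is nonincreasing. Let
$$T_L=\{0\}\cup\{(-k,y)\in\Z\times\Z^{d-1}:1\le k\le L,\ |y|\le a(k)\}.$$
The $k$-th layer has $\asymp a(k)^{d-1}$ points, so $\#T_L\asymp L\,a(L)^{d-1}$. In the three cases this is $L^d$, $L^d\Lambda^{1-d}$ and $L^{1/(1-q)}$. Choose the largest $L$ with $\#T_L\le n$. Then $n\asymp\#T_L$, which means $L\asymp nb_n$.

To reach exactly $n$ points, append copies of the $L$-th layer at $k=L+1,L+2,\dots$. Fill the last copy only as far as needed, starting with its center and adding pairs $\pm y$ in order of increasing $|y|$. If a single point remains, put it at the center of the next layer. This uses $O(L)$ extra layers, so the resulting set $X$ has diameter $\asymp L$. It is connected, because each point can be joined to the axis by lattice steps that decrease $|y|$. It also satisfies the hypotheses of Lemma \ref{lem:reverse}, and
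$$F(s)\gtrsim\sum_{k=1}^L\frac{a(k)^{d-1}}{(s+k)^{\alpha+1}},\qquad F(s)G(s)\lesssim\sum_{k=1}^L\frac{a(k)^{d+1}}{(s+k)^{\alpha+4}}.$$
In the second estimate, the extra layers are absorbed by the terms with $k\ge L/2$.

Since $|y_j|\le L$, we have $G(s)\le L^2/s^3$ and $\int_L^\infty G\le1/2$. By Lemma \ref{lem:reverse}, it is therefore enough to check that
\begin{equation}\label{eq:goal}
\int_1^LG(s)\,ds\lesssim1\qquad\text{and}\qquad\left(\frac{F(1)}{n}\right)^q\gtrsim b_n.
\end{equation}
In what follows, $1\le s\le L$.

\smallskip
\emph{The case $\alpha<d-1$.} The layers with $k\ge L/2$ give $F(s)\gtrsim L^{d-1-\alpha}$. Integrating term by term,
$$\int_1^LF(s)G(s)\,ds\lesssim\sum_{k=1}^Lk^{d-2-\alpha}\lesssim L^{d-1-\alpha}.$$
Thus $\int_1^LG\lesssim1$. Also $(F(1)/n)^q\gtrsim L^{-(\alpha+1)q}=L^{1-d}\asymp b_n$.

\smallskip
\emph{The case $\alpha=d-1$.} Here
$$F(s)\gtrsim\Lambda^{1-d}\sum_{s/2\le k\le L}\frac{\ell(k)^{d-1}}{k}\gtrsim\Lambda^{1-d}\,\ell(s)^d.$$
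Indeed, the sum is at least $\int_s^L\ell(t)^{d-1}\,dt/t=(\ell(s)^d-1)/d$, and the terms with $k\le s$ show that it is also $\gtrsim1$. Using $a(k)\le a(s)$ for $k\le s$ and $a(k)\le ka(s)/s$ for $k>s$, we find
$$F(s)G(s)\lesssim\left(\frac{a(s)}{s}\right)^{d+1}\left(\frac1s+\sum_{k>s}\frac1{k^2}\right)\lesssim\frac{\ell(s)^{d+1}}{s\,\Lambda^{d+1}}.$$
Hence $G(s)\lesssim\ell(s)/(s\Lambda^2)\le1/(s\Lambda)$, and so $\int_1^LG\lesssim1$. Moreover $F(1)\gtrsim\Lambda\asymp\log n$, which gives the second part of \eqref{eq:goal}.

\smallskip
\emph{The case $\alpha>d-1$.} The layers with $k\le s$ give $F(s)\gtrsim s^{\beta(d-1)-\alpha}$. Since $\beta(d+1)<\alpha+3$, splitting the sum at $k=s$ gives $F(s)G(s)\lesssim s^{\beta(d+1)-\alpha-3}$. So $G(s)\lesssim s^{2\beta-3}$, which is integrable on $[1,\infty)$ because $\beta<1$. Finally, $F(1)\ge1$.

\smallskip
This proves \eqref{eq:goal} in all cases and completes the proof of Theorem \ref{thm:2}. \qed

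\section{Proof of Theorem 3}\label{sec:growth}
We use a version of Kesten's path counting \cite{kesten}; compare \cite{ben,stein}.

\begin{proof}
By Lemma \ref{lem:omega}, the process is almost surely defined for all time, and each $x_m$ with $m\ge2$ touches exactly one earlier particle, its \emph{parent}. Let $P_m$ be the supremum of $\max_ip_i$ over all configurations of $m$ points. We have $P_1=1$ and, by \S\ref{sec:upper}, $P_m\lesssim b_m$ for $m\ge2$. The power of $m$ in $b_m$ is greater than $-1$, so
$$B_n:=\sum_{m=1}^{n-1}P_m\lesssim nb_n.$$

Suppose that $\diam X_n\ge t$ and let $h=\lceil t/2\rceil$. Some particle is at distance at least $t/2$ from $x_1$, and each particle is at distance $1$ from its parent. So there are indices $1=m_0<m_1<\dots<m_h\le n$ such that $x_{m_{i-1}}$ is the parent of $x_{m_i}$ for $1\le i\le h$. For fixed indices, successive conditioning bounds the probability of this event by $\prod_{i=1}^hP_{m_i-1}$. Therefore
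$$\mathbb P(\diam X_n\ge t)\le\sum_{1<m_1<\dots<m_h\le n}\ \prod_{i=1}^hP_{m_i-1}\le\frac{B_n^h}{h!}\le\left(\frac{eB_n}{h}\right)^h.$$
For $t\ge2e^2B_n$ this is at most $e^{-h}\le e^{-t/2}$, which proves \eqref{eq:tail}.

Since $nb_n\gtrsim n^{1/d}$, the Borel--Cantelli lemma gives $\diam X_n\lesssim nb_n$ for all large $n$, almost surely. The lower bound $\diam X_n\ge n^{1/d}/3$ holds for every $n\ge2$ by \eqref{eq:pack}.
\end{proof}

\section{Proof of Theorem 4}\label{sec:thm4}
\begin{proof}
Lemma \ref{lem:omega} gives the convergence and \eqref{eq:densityd}. The two sides of the Beurling estimate were proved in \S\ref{sec:upper} and \S\ref{sec:examples}, and the growth bounds in \S\ref{sec:growth}, in each case for all $d\ge2$ and $\alpha\ge d-2$. It remains to note that $b_n\to0$, and that $nb_n=n^{1/d}$ when $\alpha<d-1$.
\end{proof}

\section{Proof of the Proposition}
\begin{proof}
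We drill a tunnel through a ball and then discretize. For a bounded measurable set $\Omega$ let
$$V_\Omega(x)=\int_\Omega\frac{\zeta-x}{|\zeta-x|^{\alpha+2}}\,d\zeta.$$
Since $\alpha+2<d$, the kernel and its first derivatives are locally integrable. So $V_\Omega\in C^1(\R^d)$, and its $C^1$ norm tends to $0$ with the volume of $\Omega$. For the unit ball $B$, the field $V_B$ is radial and has strictly negative divergence. The divergence theorem gives $c_0>0$ with $\langle V_B(x),x\rangle\le-3c_0|x|^2$ for $|x|\le2$.

Let $\Omega=\{(s,y)\in B:|y|>2\varepsilon\}$. By symmetry, $V_\Omega(0)=0$ and the axis $\{y=0\}$ is invariant. Fix $\varepsilon$ so small that $\langle V_\Omega(x),x\rangle\le-2c_0|x|^2$ for $|x|\le2$. The trajectory from $(2,0)$ then runs along the axis towards $0$. Let $\Gamma=\{|x|\le3,\ |y|\le\varepsilon\}$. By continuous dependence, there is a cap $A\subset S_2$ around $(2,0)$ whose trajectories enter $\{|x|<\varepsilon/2\}$ before leaving $\Gamma$. We can choose $A$ so that this holds for every smooth field that is uniformly close enough to $V_\Omega$ on $\Gamma\cap\{|x|\ge\varepsilon/4\}$.

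Take $X=\Z^d\cap N\Omega$ with $N$ large. The rescaled field $V_N(x)=N^{\alpha+1-d}V(Nx)$ is a Riemann sum for $V_\Omega$ and converges to it in $C^1(\Gamma)$. Since $V_N(0)=0$, we have $\langle V_N(x),x\rangle\le-c_0|x|^2$ for $|x|\le\varepsilon$. So every trajectory of $V$ from $NA$ converges to $0$ and stays at distance at least $\varepsilon N>1$ from $X$. Adding a particle at $0$ changes $V_N$ by $-N^{-d}|x|^{-\alpha-2}x$. This term points towards $0$ and is uniformly small on $\{|x|\ge\varepsilon/4\}$, so every trajectory from $NA$ then attaches to the new particle.

It remains to bound from below the probability of passing through $NA$. For either configuration and $|x|\ge2N$,
$$r_j\asymp|x|,\qquad\sin\theta_j\lesssim\frac N{|x|},\qquad-\Big\langle V,\frac{x}{|x|}\Big\rangle\asymp|V|\asymp\frac n{|x|^{\alpha+1}}.$$
Hence $\int|Q|\,dt\lesssim\int_{2N}^\infty N^2r^{-3}\,dr\lesssim1$ along the part of any trajectory outside $S_{2N}$. Also, $\mu_R$ is comparable to the uniform probability measure on $S_R$ for all $R\ge2N$. By \eqref{eq:push} with $R_0=2N$, a particle launched from $S_R$ passes through $NA$ with probability $\gtrsim\sigma(A)$, uniformly in $N$ and $R\ge2N$.
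\end{proof}

\end{document}
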